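\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\W{\mathcal{W}}
\newcommand\T{\mathcal{T}}
\newcommand\D{\mathcal{D}}
\newcommand\HH{\mathsf{H}}
\newcommand\PP{\mathsf{P}}
\newcommand\dist{\operatorname{dist}}
\newcommand\dl{{\underline{\dim}_{\rm loc}}}
\newcommand\du{{\overline{\dim}_{\rm loc}}}
\newcommand\El{\underline{E}}
\newcommand\Eu{\overline{E}}
\newcommand\al{\underline{\alpha}}
\newcommand\au{\overline{\alpha}}
\newcommand\Dl{\underline{D}}
\newcommand\Du{\overline{D}}

\title{Multifractal spectra of Moran measures without free energy}
\author{Claude}
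\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider separated Moran measures whose weights and ratios vary with the generation in an arbitrary bounded way and, more generally, non-autonomous weak Gibbs measures. We determine the Hausdorff and packing dimensions of all the sets on which the lower local dimension, the upper local dimension, or both, take prescribed values. They are multi-scale Legendre transforms of the partition function. This extends the theorems of Yuan on a two-regime example, and corrects one of his formulas. When the basic intervals may touch and have equal lengths in each generation, the formulas for the lower and for the upper local dimension persist, but the partition function no longer determines the joint spectrum. For Yuan's general binary model we obtain all the spectra from a variational principle that needs neither separation nor bounds on the data.
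\end{abstract}

\maketitle

\section{Introduction}

The purpose of multifractal analysis is to find the size of the sets on which a measure has a prescribed scaling behaviour. For a compactly supported probability measure $\mu$ on $\R^d$ and a point $x$ of its support, put
\[
\dl(\mu,x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad
\du(\mu,x)=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]
The sets in question are
\[
\El(\mu,\alpha)=\{x:\dl(\mu,x)=\alpha\},\qquad \Eu(\mu,\alpha)=\{x:\du(\mu,x)=\alpha\},
\]
their intersections $E(\mu,\alpha,\alpha')=\El(\mu,\alpha)\cap\Eu(\mu,\alpha')$, and $E(\mu,\alpha)=E(\mu,\alpha,\alpha)$.

A separated self-similar measure has a free energy ($L^q$-spectrum) $\tau$, and everything is governed by the Legendre transform $\tau^*(\alpha)=\inf_q\{\alpha q-\tau(q)\}$. One has $\dim_HE(\mu,\alpha)=\tau^*(\alpha)$ \cite{CM}, and a nonempty set $E(\mu,\alpha,\alpha')$ has Hausdorff dimension $\min_{[\alpha,\alpha']}\tau^*$ and packing dimension $\max_{[\alpha,\alpha']}\tau^*$ \cite{OW,BOS}. For almost every realization of a random weak Gibbs measure, see \cite{Yuan17}.

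If the data of the construction change with the generation, the limit defining $\tau$ need not exist. In \cite{BBH,BP,Shen15}, two Bernoulli measures alternate on blocks $(N_i,N_{i+1}]$ of generations with $N_{i+1}/N_i\to\infty$, and \cite{BP,Shen15} compute the two dimensions of $E(\mu,\alpha)$ on a range of $\alpha$. Shen \cite{Shen14} transfers these results to touching intervals. Batakis and Testud \cite{BT} allow any sequence of weights on the dyadic tree. They obtain bounds in general, and the equality $\dim_HE(\mu,\tau'(q))=\tau^*(\tau'(q))$ when the free energy exists at $q$ and $\tau'(q)$ exists. Barral \cite{Barral} constructs measures with prescribed spectra. Scaling functions of Moran structures are also the subject of the recent memoir \cite{HSSY}, whose text was not available to us.

The closest work is that of Yuan \cite{Yuan}, who treats both dimensions of $\El(\mu,\alpha)$, $\Eu(\mu,\alpha)$ and $E(\mu,\alpha,\alpha')$ for a binary Moran measure. He assumes that there are two regimes, each with equal ratios and with gaps, that $N_{i+1}/N_i\to\infty$, and that the ranges of exponents of the two regimes are disjoint. He remarks that the last assumption is not essential to his method, and asks what happens for the realizations that the almost sure theory leaves out.

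In this paper we remove these assumptions. We find the six spectra, at every exponent, for any bounded sequence of weights and ratios in the separated case, and for non-autonomous weak Gibbs measures. The free energy is replaced by the set of limits of the partition function under rescaling of the generation number, and the parameter $q$ by a step function of the scale. We then determine which of the formulas survive when the basic sets touch.

Section 2 contains the construction and the statements. In Section 3 we model the points of the support by paths in $\R^3$. The theorems are proved in Section 4.

\section{The construction and main results}

We use the convention $\dim_H\emptyset=\dim_P\emptyset=\sup\emptyset=\max\emptyset=-\infty$.

\begin{enumerate}
\item[Step 1:] For $n\ge0$ let $\W_n$ be a finite nonempty set of words of length $n$, such that $\W_n$ is the set of prefixes of length $n$ of the words of $\W_{n+1}$. Write $u\preceq w$ if $w$ extends $u$. Let $\Sigma$ be the space of infinite words $\omega$ with $\omega|_n\in\W_n$ for all $n$, and let $[w]\subset\Sigma$ be the cylinder of $w$.
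\item[Step 2:] Attach to each word a compact set $I_w\subset\R^d$ of diameter $|I_w|>0$, with $|I_\emptyset|=1$ and $I_w\subset I_u$ for $u\preceq w$. Fix a probability measure $\tilde\mu$ on $\Sigma$ of full support.
\item[Step 3:] Put $a(w)=-\log\tilde\mu[w]$ and $b(w)=-\log|I_w|$. For $u\preceq w$ put $a(u,w)=a(w)-a(u)$ and $b(u,w)=b(w)-b(u)$. The partition functions are
\[
P_{u,n}(q,z)=\log\sum_{w\in\W_n,\ w\succeq u}e^{-qa(u,w)-zb(u,w)},\qquad P_n=P_{\emptyset,n}.
\]
\end{enumerate}

In the following assumptions, $o(n)$ is uniform in $k\le n$, $u\in\W_k$ and $w\in\W_n$ with $u\preceq w$.
\begin{enumerate}
\item[(A1)] There is $L\ge1$ such that $b(w)\ge n/L-o(n)$ and
\[
\max\{a(u,w),\,b(u,w),\,P_{u,n}(0,0)\}\le L(n-k)+o(n).
\]
\item[(A2)] For each $(q,z)\in\R^2$, $P_{u,n}(q,z)=P_n(q,z)-P_k(q,z)+o(n)$.
\end{enumerate}
No convergence of $P_n/n$ is required. Let $\Pi(\omega)$ be the point of $\bigcap_nI_{\omega|_n}$. We study the measure $\mu=\Pi_*\tilde\mu$, whose support is $X=\Pi(\Sigma)$, under one of two geometric conditions. The first is a separation condition and the second allows touching.
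\begin{enumerate}
\item[(S)] $\dist(I_w,I_{w'})\ge e^{-o(n)}|I_w|$ for distinct $w,w'\in\W_n$.
\item[(T)] The sets $I_w$, $w\in\W_n$, have a common diameter $\ell_n$, and a ball of radius $2\ell_n$ meets at most $e^{o(n)}$ of them. Each $w\in\W_n$ has an extension $\hat w$ of length $n+o(n)$ such that $\dist(I_{\hat w},I_{w'})\ge e^{-o(n)}\ell_n$ for all $w'\in\W_n\setminus\{w\}$.
\end{enumerate}
Under (S) we put $\hat w=w$.

\begin{remark}\label{examples}
(i) \emph{Moran measures.} Let $\W_n=\mathcal A_1\times\dots\times\mathcal A_n$, $\tilde\mu[w]=\prod_kp_{k,w_k}$ and $|I_w|=\prod_kr_{k,w_k}$, where all weights and ratios lie in $[c,1-c]$ for some $c>0$. Then (A1) and (A2) hold without error terms. If the children of each $I_u$ are at mutual distance at least $c|I_u|$, then (S) holds. If the sets of each generation are intervals of equal length with disjoint interiors, then (T) holds: take for $\hat w$ a grandchild of $w$ that is neither the leftmost nor the rightmost one.

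(ii) \emph{Non-autonomous weak Gibbs measures.} Let $\Sigma$ be defined by a sequence of $0$--$1$ transition matrices of bounded size, any $m$ consecutive ones having a positive product. Suppose that, uniformly in $\omega$,
\[
a(\omega|_n)=\sum_{k\le n}\varphi_k(\omega)+o(n),\qquad b(\omega|_n)=\sum_{k\le n}\psi_k(\omega)+o(n),
\]
where $\varphi_k$ and $\psi_k\ge c>0$ are uniformly bounded functions of $(\omega_k,\omega_{k+1},\dots)$. Then (A1) is clear. For $u,u'\in\W_k$, an infinite extension of $u$ becomes one of $u'$ after a change of its first $k+m$ letters. This gives a boundedly many-to-one map between the extensions of length $n$, which changes $a(u,w)$ and $b(u,w)$ by $o(n)$. Hence $P_{u,n}=P_{u',n}+o(n)$, and (A2) follows from $e^{P_n}=\sum_{u\in\W_k}e^{-qa(u)-zb(u)+P_{u,n}}$. No statistical property of the sequence of matrices and potentials is needed.
\end{remark}

We now define the substitute for the free energy. For real $N\ge1$ put
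\[
P^N(t,q,z)=N^{-1}P_{\lfloor Nt\rfloor}(q,z),\qquad t\ge0 .
\]
By (A1) and (A2), $P_n$ is $O(n)$-Lipschitz and $|P_n-P_k|\le(1+|q|+|z|)L(n-k)+o(n)$. By the Arzel\`a--Ascoli argument, every sequence $N\to\infty$ has a subsequence along which $P^N$ converges locally uniformly. The limits $\Lambda$ are called \emph{tangents}. They form a compact set $\T$ of continuous functions.

Let $J$ be one of the intervals $[\alpha,\alpha']$, $[\alpha,\infty)$, $(-\infty,\alpha']$, and let $E_J$ be, respectively, $E(\mu,\alpha,\alpha')$, $\El(\mu,\alpha)$, $\Eu(\mu,\alpha')$. Let $\D$ be the convex cone generated by the functions $\mathbf1_{(0,t]}$, $t>0$, and let $\D^*=\D+\R\mathbf1_{(0,1]}$. Thus $\D$ consists of nonincreasing step functions, and in $\D^*$ the jump at $1$ is unrestricted.

Take $\Lambda\in\T$, $\pi\in\D\setminus\{0\}$ and $\lambda,\kappa\in\D^*$. If $J=[\alpha,\infty)$ we omit all terms containing $\kappa$, and if $J=(-\infty,\alpha']$ those containing $\lambda$. Choose $0=t_0<\dots<t_r$ so that the three functions have constant values $\pi_i,\lambda_i,\kappa_i$ on $(t_{i-1},t_i]$ and vanish beyond $t_r$. With $\Delta_i\Lambda=\Lambda(t_i,\cdot,\cdot)-\Lambda(t_{i-1},\cdot,\cdot)$, consider the equation
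\begin{equation}\label{bowen}
\mathcal L(s):=\sum_{i=1}^r\pi_i\,\Delta_i\Lambda\Big(\frac{\kappa_i-\lambda_i}{\pi_i},\ s-\frac{\alpha'\kappa_i-\alpha\lambda_i}{\pi_i}\Big)=0 .
\end{equation}
A term with $\pi_i=0$ stands for its limit as $\pi_i\downarrow0$. By Lemma \ref{dual}, there is exactly one solution $s=s_J(\Lambda;\pi,\lambda,\kappa)$. With $\pi$ ranging over $\D\setminus\{0\}$, define
\begin{align*}
\HH(J)&=\inf_{\Lambda\in\T}\ \inf_{\pi;\ \lambda,\kappa\in\D}s_J(\Lambda;\pi,\lambda,\kappa),\\
\HH_-(J)&=\sup_{\Lambda\in\T}\ \inf_{\pi;\ \lambda\in\D^*,\,\kappa\in\D}s_J(\Lambda;\pi,\lambda,\kappa),\\
\HH_+(J)&=\sup_{\Lambda\in\T}\ \inf_{\pi;\ \lambda\in\D,\,\kappa\in\D^*}s_J(\Lambda;\pi,\lambda,\kappa),\\
\PP(J)&=\sup_{\Lambda\in\T}\ \inf_{\lambda,\kappa\in\D}s_J(\Lambda;\mathbf1_{(0,1]},\lambda,\kappa).
\end{align*}
These are Legendre transforms with several scales. Indeed, for one step and $\alpha=\alpha'$, the solution of \eqref{bowen} is $\alpha q-\tau(q)$, where $q=(\kappa_1-\lambda_1)/\pi_1$ and $\Lambda(t_1,q,-\tau(q))=0$. If the sets of each generation have a common diameter, then \eqref{bowen} is affine in $s$ for any number of steps.

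\begin{theorem}\label{main}
Assume {\rm(A1)}, {\rm(A2)}, and either {\rm(S)} or {\rm(T)}. Let $\alpha\in\R$.
\begin{enumerate}
\item With $J=[\alpha,\infty)$, one has $\dim_H\El(\mu,\alpha)=\min\{\HH(J),\HH_-(J)\}$. If this set is nonempty, then $\dim_P\El(\mu,\alpha)=\PP(J)$.
\item With $J=(-\infty,\alpha]$, one has $\dim_H\Eu(\mu,\alpha)=\min\{\HH(J),\HH_+(J)\}$. If this set is nonempty, then $\dim_P\Eu(\mu,\alpha)=\PP(J)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(S)}. For all real $\alpha\le\alpha'$ and $J=[\alpha,\alpha']$,
\[
\dim_HE(\mu,\alpha,\alpha')=\min\{\HH(J),\HH_-(J),\HH_+(J)\}.
\]
If this set is nonempty, then $\dim_PE(\mu,\alpha,\alpha')=\PP(J)$.
\end{theorem}

By our convention, the Hausdorff formulas also decide which level sets are empty. The proof gives a compact subset of each nonempty level set that has both its dimensions. The second part of the next statement characterizes the measures without local dimension in our class.

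\begin{corollary}\label{cor}
\begin{enumerate}
\item In Theorem \ref{main}, the sets $\{\alpha:\dim_H\El(\mu,\alpha)\ge s\}$ and $\{\alpha:\dim_H\Eu(\mu,\alpha)\ge s\}$ are intervals for each $s\ge0$. Where the level sets are nonempty, $\dim_P\El(\mu,\alpha)$ is nonincreasing and $\dim_P\Eu(\mu,\alpha)$ is nondecreasing in $\alpha$.
\item In Theorem \ref{main2}, $E(\mu,\alpha)\ne\emptyset$ if and only if, for every $q\in\R$,
\[
P_n(q,-\alpha q)\ge\max_{k\le n}P_k(q,-\alpha q)-o(n).
\]
\end{enumerate}
\end{corollary}

When the data change rarely, the formulas have a closed form. Consider a Moran measure as in Remark \ref{examples}(i), built from finitely many regimes. Regime $j$ has weights $(p^{(j)}_l)_l$ and ratios $(r^{(j)}_l)_l$. Suppose that regime $j_i$ is used for $N_i<n\le N_{i+1}$, that $N_{i+1}/N_i\to\infty$, and that each regime is used infinitely often. Let $\mathcal E$ be the set of pairs that equal $(j_i,j_{i+1})$ for infinitely many $i$. Define $\beta_j(q)$ by $\sum_l(p^{(j)}_l)^q(r^{(j)}_l)^{-\beta_j(q)}=1$, and put
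\[
\Omega_j=\{(\xi,y):0\le y\le\beta_j^*(\xi)\},\qquad \Omega_j^J=\Omega_j\cap(J\times\R),
\]
\[
g_J(\xi)=\max\Big\{y:(\xi,y)\in\bigcup_{(j,k)\in\mathcal E}\operatorname{conv}(\Omega_j^J\cup\Omega_k)\Big\}.
\]

\begin{theorem}\label{closed}
In this setting, assume either {\rm(S)}, or that {\rm(T)} holds and $J$ is a half-line. Then
\[
\dim_HE_J=\min\Big\{\min_j\max_J\beta_j^*,\ \min_{\xi\in\partial J}g_J(\xi)\Big\},
\]
and $\dim_PE_J=\max_Jg_J$ if $E_J\neq\emptyset$.
\end{theorem}

\begin{remark}
(i) The measure of \cite{Yuan} has two binary regimes, with ratios $1/A$, $1/B$ and weights $(p,1-p)$, $(\tilde p,1-\tilde p)$. The linear pieces of the spectra in \cite[Theorem 2.3 and Remark 2.4]{Yuan} lie on the common tangent $y=\xi$ of $\Omega_1$ and $\Omega_2$. Theorem \ref{main} covers this model for all $A,B\ge2$, all weights and all sequences $(N_i)$.

(ii) Theorem \ref{closed} corrects the packing formula in \cite[Theorem 2.5(2)]{Yuan} (we refer to the arXiv version). The upper bound there examines only the passage from the first regime to the second. Take $A=16$, $B=4$, $p=0.49$, $\tilde p=1/3$, and
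\[
\alpha=\beta_1'(-\infty)=0.2572\ldots,\qquad\alpha'=\beta_2'(+\infty)=0.2924\ldots
\]
That formula gives $s_2(\alpha'-\alpha)$, where $\beta_2(s_2)=s_2\alpha$. Since $\beta_2(3)=\log3/\log4>3\alpha$, we have $s_2<3$, so this value is less than $0.11$. But $(\alpha',0)\in\Omega_2^J$ and $(\beta_1'(0),1/4)\in\Omega_1$, with $\beta_1'(0)=0.2500\ldots$. Hence
\[
\dim_PE(\mu,\alpha,\alpha')\ge g_J(\alpha)\ge\frac14\cdot\frac{\alpha'-\alpha}{\alpha'-\beta_1'(0)}>0.2 .
\]
\end{remark}

One would like Theorems \ref{main} and \ref{main2} to hold for all Moran measures on non-overlapping intervals. In fact no formula in terms of $(P_n)$ holds in that generality.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item There are two Moran measures on the dyadic intervals of $[0,1]$, with weights in $\{\frac1{16},\frac12,\frac{15}{16}\}$ and the same $P_n$ for all $n$, such that $E(\mu,\frac54,2)$ is empty for one and has positive Hausdorff dimension for the other.
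\item There are two Moran measures as in Remark \ref{examples}{\rm(i)}, on intervals with disjoint interiors and with the same weights and ratios, such that $\Eu(\mu,\frac12)$ is empty for one and nonempty for the other.
\end{enumerate}
\end{theorem}

Thus (T) cannot replace (S) in Theorem \ref{main2}, and the equality of diameters cannot be dropped from the touching case of Theorem \ref{main}.

Finally we turn to the general binary model of \cite[Section 3]{Yuan}, where a variational principle holds without any hypothesis. Let $A_n\ge2$ be arbitrary and $\ell_n=(A_1\cdots A_n)^{-1}$. Put $I_\emptyset=[0,1]$. For $w\in\{0,1\}^{n-1}$, let $I_{w0}$ and $I_{w1}$ be the intervals of length $\ell_n$ at the left and right ends of $I_w$. For $\mathbf p\in[0,1]^\N$ let $\tilde\mu_{\mathbf p}$ be the product measure under which the $n$th digit is $0$ with probability $p_n$. Put $\mu_{\mathbf p}=\Pi_*\tilde\mu_{\mathbf p}$ and
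\[
H_n(\mathbf p)=-\sum_{k\le n}\big(p_k\log p_k+(1-p_k)\log(1-p_k)\big).
\]

\begin{theorem}\label{binary}
Let $A_n\ge2$ and $\mathbf p\in(0,1)^\N$ be arbitrary, and let $\mu=\mu_{\mathbf p}$. Let $E$ be any of the sets $\El(\mu,\alpha)$, $\Eu(\mu,\alpha)$, $E(\mu,\alpha,\alpha')$, with $\alpha,\alpha'\in[0,\infty]$. Then
\[
\dim_HE=\sup_{\mathbf p'}\liminf_{n\to\infty}\frac{H_n(\mathbf p')}{-\log\ell_n},\qquad
\dim_PE=\sup_{\mathbf p'}\limsup_{n\to\infty}\frac{H_n(\mathbf p')}{-\log\ell_n},
\]
where the suprema are over all $\mathbf p'\in[0,1]^\N$ with $\mu_{\mathbf p'}(E)=1$.
\end{theorem}

We close this section with comments on scope and sources.
\begin{enumerate}
\item Assumption (A1) cannot be omitted from Theorem \ref{main}. Take $A_n=4$ and $p_n=1/2$, except that $p_n=4^{-n}$ when $n$ is a factorial. Then (A2) and (S) hold, but $\du(\mu,\cdot)$ takes exactly the values $1/2$ and $3/2$, which do not form an interval. For unbounded data or for the joint spectrum with touching, we treat only the binary model.
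\item Lower bounds by auxiliary product measures, and the tangent lines behind Theorem \ref{closed}, come from \cite{Yuan}. Optimization over time-dependent Bernoulli measures or over paths appears, for other problems, in \cite{DS,DFSU}. Our upper bounds use the method of types \cite{Csiszar}, and the selection rule in Lemma \ref{lower} is Blackwell's \cite{Blackwell}.
\end{enumerate}

\section{A general model for the level sets}

We use the following standard fact. It is valid for both pairs $(\dl,\dim_H)$ and $(\du,\dim_P)$.

\begin{lemma}[{\cite[Proposition 2.3]{Falconer}}]\label{fal}
Let $\nu$ be a finite Borel measure on $\R^d$ and $E$ a Borel set. If the lower (upper) local dimension of $\nu$ is at most $s$ on $E$, then the Hausdorff (packing) dimension of $E$ is at most $s$. If it is at least $s$ on $E$ and $\nu(E)>0$, then that dimension is at least $s$.
\end{lemma}

In the rest of this section we assume (A1), (A2), and either (S) or (T).

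\subsection{Paths}
Let $\Gamma$ be the set of maps $\gamma(t)=(a_t,b_t,h_t)$, $t\ge0$, with $\gamma(0)=0$ and with nondecreasing $L$-Lipschitz coordinates. The coordinates will record mass, scale and entropy. The set $\Gamma$ is convex, compact for locally uniform convergence, and invariant under $\gamma\mapsto\gamma^N$, where $\gamma^N(t)=\gamma(Nt)/N$. For $v\in\R^3$ write
\[
\langle v\rangle_{q,z}=v_3-qv_1-zv_2 .
\]
For $\Lambda\in\T$, let $\Gamma(\Lambda)$ be the compact convex set of $\gamma\in\Gamma$ such that
\[
\langle\gamma(t')-\gamma(t)\rangle_{q,z}\le\Lambda(t',q,z)-\Lambda(t,q,z)\qquad\text{for all }t\le t'\text{ and all }q,z.
\]
We call $\gamma\in\Gamma$ \emph{admissible} if, for each $(q,z)$ and uniformly in $k\le n$,
\begin{equation}\label{adm}
\langle\gamma(n)-\gamma(k)\rangle_{q,z}\le P_n(q,z)-P_k(q,z)+o(n).
\end{equation}
Admissible paths form a convex set. If $(P^N,\gamma^N)\to(\Lambda,\tilde\gamma)$ along some sequence $N\to\infty$, we call $\tilde\gamma$ a \emph{limit path} of $\gamma$ over $\Lambda$. By compactness, $\gamma$ has a limit path over every tangent. Moreover, $\gamma$ is admissible if and only if every limit path over every $\Lambda$ belongs to $\Gamma(\Lambda)$. (If \eqref{adm} fails along a sequence of pairs $(k,n)$, take $N=n$ and a subsequence on which $k/n$ converges.)

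For $z>0$, (A1) gives $P_n(0,z)\le Ln-zn/L+o(n)$. Letting $z\to\infty$, we find that $b_t\ge t/L$ on $\Gamma(\Lambda)$, and that $b_t\ge t/L-o(t)$ for admissible paths. For admissible $\gamma$, let $\al(\gamma),\au(\gamma)$ be the lower and upper limits of $a_t/b_t$ as $t\to\infty$, and let $\Dl(\gamma),\Du(\gamma)$ be those of $h_t/b_t$. The bound on $b_t$ makes these four numbers continuous along segments of admissible paths.

\subsection{Windows and classes}
The terms in (A2) and \eqref{adm} are $O(n)$-Lipschitz in $(q,z)$, so both estimates are locally uniform in $(q,z)$. By a diagonal argument there are $Q_n\to\infty$ and a nondecreasing $\rho(n)=o(n)$, with $\rho(n)\ge\sqrt n$, such that $\rho(n)$ bounds all the errors in our assumptions for $|q|,|z|\le Q_n$. When an admissible path is given, we let $\rho$ bound its error in \eqref{adm} too. Put $n_0=0$, $n_1=1$ and $n_{j+1}=n_j+\lceil\sqrt{n_j\rho(2n_j)}\,\rceil$ for $j\ge1$. Then $d_j=n_{j+1}-n_j$ satisfies
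\[
d_j\to\infty,\qquad d_j=o(n_j),\qquad\rho(n_{j+1})=o(d_j).
\]

For $u\in\W_{n_j}$, sort the extensions $w\in\W_{n_{j+1}}$ of $u$ by the pair $(\lfloor a(u,w)\rfloor,\lfloor b(u,w)\rfloor)$. This gives $O(d_j^2)$ \emph{classes over $u$}. For a nonempty subset $C$ of a class, let $v(C)$ be the vector $(\lfloor a(u,w)\rfloor,\lfloor b(u,w)\rfloor,\log\#C)$, $w\in C$, with each coordinate truncated at $Ld_j$. By (A1), the truncation changes it by $o(d_j)$. The sum defining $P_{u,n_{j+1}}$ is within a factor $O(d_j^2)$ of the largest contribution of a class. So (A2) yields
\begin{equation}\label{max}
\max_C\langle v(C)\rangle_{q,z}=P_{n_{j+1}}(q,z)-P_{n_j}(q,z)+o(d_j),
\end{equation}
uniformly in $u$ and locally uniformly in $(q,z)$. For large $j$, \eqref{max} remains true if $C$ must consist of extensions of $\hat u$. Indeed, if $k$ is the length of $\hat u$, then $k-n_j$, $a(u,\hat u)$, $b(u,\hat u)$ and $P_k-P_{n_j}$ are all $o(d_j)$, and (A2) applies to $\hat u$.

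Suppose that $C_j$ is a class over some $u_j\in\W_{n_j}$ for each $j$. The words $u_j$ need not be nested. The \emph{path of $(C_j)$} is the element of $\Gamma$ that is affine on each $[n_j,n_{j+1}]$, with increment $v(C_j)$. Summing \eqref{max} and using $d_j=o(n_j)$, we see that it is admissible.

\begin{lemma}\label{loc}
Let $\tilde\nu$ be a probability measure on $\Sigma$, $\nu=\Pi_*\tilde\nu$, $x=\Pi(\omega)$ and $u_j=\omega|_{n_j}$. Then $\dl(\nu,x)$ and $\du(\nu,x)$ are at most the lower and the upper limit of $-\log\tilde\nu[u_j]/b(u_j)$, respectively. Both are equalities if $\omega$ extends $\hat u_j$ for all large $j$, which is always the case under {\rm(S)}.
\end{lemma}

\begin{proof}
We have $\nu(B(x,|I_{u_j}|))\ge\tilde\nu[u_j]$. If $\omega$ extends $\hat u_j$, a ball about $x$ of radius $e^{-o(n_j)}|I_{u_j}|$ meets no other set of generation $n_j$, so its measure is at most $\tilde\nu[u_j]$. By (A1), $n_j=O(b(u_j))$ and $b(u_{j+1})/b(u_j)\to1$. Hence either sequence of radii computes the local dimensions.
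\end{proof}

\subsection{From points to paths and back}

\begin{lemma}\label{upper}
There is a probability measure $\eta$ on $X$ with the following property. Under {\rm(S)}, each $x\in X$ has an admissible path $\gamma$ such that
\begin{equation}\label{eta}
\dl(\eta,x)\le\Dl(\gamma),\qquad\du(\eta,x)\le\Du(\gamma),
\end{equation}
and such that $\al(\gamma)=\dl(\mu,x)$ and $\au(\gamma)=\du(\mu,x)$. Under {\rm(T)}, one can have \eqref{eta} together with either one of these two equalities.
\end{lemma}

\begin{proof}
Assume (S). Define $\tilde\eta$ by sharing the mass of $[u]$, $u\in\W_{n_j}$, equally among the classes over $u$, and then equally within each class. Put $\eta=\Pi_*\tilde\eta$. For $x=\Pi(\omega)$, let $C_j$ be the class of $\omega|_{n_{j+1}}$ and let $\gamma$ be the path of $(C_j)$. With $u=\omega|_{n_j}$ we have $(a(u),b(u),-\log\tilde\eta[u])=\gamma(n_j)+o(n_j)$, and Lemma \ref{loc} concludes.

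Assume (T). Call $w,w'\in\W_n$ neighbours if $\dist(I_w,I_{w'})\le\ell_n$. A word has at most $e^{o(n)}$ neighbours, itself included. For $u\in\W_{n_j}$ and a class $C$ over a neighbour of $u$, let $S(u,C)$ be the set of extensions of $u$ in $\W_{n_{j+1}}$ that have a neighbour in $C$. For each $u$ there are $e^{o(d_j)}$ such sets, and $\#S(u,C)\le e^{o(d_j)}\#C$. Share the mass of $[u]$ equally among the nonempty ones, then equally within each, and add the contributions. This defines $\tilde\eta$, and
\begin{equation}\label{share}
\tilde\eta[w]\ge e^{-o(d_j)}\,\tilde\eta[u]/\#C\qquad\text{for }w\in S(u,C).
\end{equation}

Fix $x=\Pi(\omega)$. Let $w_j$ minimize $a(w)$ among the $w\in\W_{n_j}$ with $\dist(x,I_w)\le\ell_{n_j}$. Then
\[
\mu(B(x,\ell_{n_j}))\le e^{-a(w_j)+o(n_j)},\qquad\mu(B(x,2\ell_{n_j}))\ge e^{-a(w_j)}.
\]
So $\dl(\mu,x)$ and $\du(\mu,x)$ are the lower and upper limits of $a(w_j)/(-\log\ell_{n_j})$. The prefix $u_j=w_{j+1}|_{n_j}$ competes in the definition of $w_j$, whence
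\begin{equation}\label{tele}
a(u_j,w_{j+1})\le a(w_{j+1})-a(w_j).
\end{equation}
Let $C_j^-$ be the class of $w_{j+1}$, let $C_j^+$ be that of $\omega|_{n_{j+1}}$, and let $\gamma^\pm$ be the paths of $(C_j^\pm)$. Both have second coordinate $-\log\ell_{n_j}+o(n_j)$ at time $n_j$. By \eqref{tele} and the minimality of $w_j$,
\[
a^-_{n_j}\le a(w_j)\le a(\omega|_{n_j})=a^+_{n_j}+o(n_j).
\]
Hence $\al(\gamma^-)\le\dl(\mu,x)\le\al(\gamma^+)$ and $\au(\gamma^-)\le\du(\mu,x)\le\au(\gamma^+)$. By continuity, each of the two required equalities holds for some convex combination of $\gamma^-$ and $\gamma^+$.

Finally, $\omega|_{n_{j+1}}$ belongs to both sets $S(\omega|_{n_j},C_j^\pm)$. So \eqref{share} gives $-\log\tilde\eta[\omega|_{n_j}]\le h^\pm_{n_j}+o(n_j)$ for both signs. By Lemma \ref{loc}, every convex combination satisfies \eqref{eta} with $\eta=\Pi_*\tilde\eta$.
\end{proof}

\begin{lemma}\label{lower}
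For every admissible $\gamma$ there is a nonempty compact set $F\subset E(\mu,\al(\gamma),\au(\gamma))$ with $\dim_HF=\Dl(\gamma)$ and $\dim_PF=\Du(\gamma)$.
\end{lemma}

\begin{proof}
Use windows adapted to $\gamma$, and put $\Delta_j=\gamma(n_{j+1})-\gamma(n_j)$. We claim that there are positive numbers $\varepsilon_j\to0$ with the following property. For large $j$, every $u\in\W_{n_j}$ and every $\xi\in\R^3$ with $|\xi|\le1$, some nonempty set $C$ of extensions of $\hat u$, contained in a class over $u$, satisfies
\begin{equation}\label{black}
\xi\cdot(\Delta_j-v(C))\le\varepsilon_jd_j .
\end{equation}
Suppose that $\xi_3\ge0$, and fix $\varepsilon>0$. The points $(q,z)=-(\xi_1,\xi_2)/(\xi_3+\varepsilon)$ stay in a compact set. By \eqref{adm} and \eqref{max}, some $C$ has $\langle\Delta_j-v(C)\rangle_{q,z}\le o(d_j)$. Multiplying by $\xi_3+\varepsilon$ gives $\xi\cdot(\Delta_j-v(C))\le L\varepsilon d_j+o(d_j)$, uniformly in $u$ and $\xi$. As $\varepsilon$ is arbitrary, \eqref{black} follows. If $\xi_3<0$, apply this to $(\xi_1,\xi_2,0)$ and keep only one word of $C$. The third coordinate of $\Delta_j-v(C)$ is then nonnegative, so \eqref{black} holds again.

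We now select words inductively. To each selected $u\in\W_{n_j}$ we assign a nonempty subset $C(u)$ of a class over $u$, and its elements are the selected extensions of $u$. Put
\[
R(u)=\gamma(n_j)-\sum_{i<j}v(C(u|_{n_i})),
\]
so that $|R(u)|\le2Ln_j$. For small $j$ choose $C(u)$ arbitrarily. For large $j$ choose it by \eqref{black} with $\xi=R(u)/|R(u)|$, or $\xi=0$ if $R(u)=0$. For $w\in C(u)$ we have $R(w)=R(u)+\Delta_j-v(C(u))$, so
\[
|R(w)|^2\le|R(u)|^2+4L\varepsilon_jn_jd_j+3L^2d_j^2=|R(u)|^2+o(n_{j+1}^2-n_j^2).
\]
Hence $R(u)=o(n_j)$ uniformly.

Let $\tilde\nu$ share the mass of each selected $u$ equally among the words of $C(u)$. Then $(a(u),b(u),-\log\tilde\nu[u])=\gamma(n_j)+o(n_j)$ for all selected $u\in\W_{n_j}$. Put $F=\Pi(\operatorname{supp}\tilde\nu)$. By the equality case of Lemma \ref{loc}, at every point of $F$ the lower and upper local dimensions of $\mu$ are $\al(\gamma),\au(\gamma)$, and those of $\Pi_*\tilde\nu$ are $\Dl(\gamma),\Du(\gamma)$. Apply Lemma \ref{fal}.
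\end{proof}

\subsection{Gluing and duality}
The next lemma lets us solve a convex problem separately on each tangent.

\begin{lemma}\label{glue}
Let $\mathcal C\subset\R^3$ be a closed convex cone. Suppose that every $\Gamma(\Lambda)$, $\Lambda\in\T$, contains a path with values in $\mathcal C$. Let $\gamma_i\in\Gamma(\Lambda_i)$, $1\le i\le m$, be such paths. Then there is an admissible path whose limit paths all take values in $\mathcal C$ and include $\gamma_1,\dots,\gamma_m$.
\end{lemma}

\begin{proof}
Extend $(\Lambda_i,\gamma_i)$ periodically to all $i\ge1$. Say that $\Lambda$ is \emph{$i$-close at $N$} if $|P^N-\Lambda|\le8^{-i}$ on $[0,8^i]\times[-i,i]^2$. By compactness there is $T_i$ such that some tangent is $i$-close at each $N\ge T_i$. Choose $M_i\ge T_i$ such that $M_{i+1}\ge2^iM_i$ and $\Lambda_i$ is $i$-close at $M_i$. Subdivide $[M_i,M_{i+1}]$ by a geometric progression with ratio in $[2^i,4^i]$. Let $K_1<K_2<\cdots$ be all the points obtained.

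For $K_k\in[M_i,M_{i+1})$, choose a tangent $\Lambda$ that is $i$-close at $K_k$, and a path $\sigma_k\in\Gamma(\Lambda)$ with values in $\mathcal C$. If $K_k=M_i$, choose $\Lambda_i$ and $\gamma_i$. The path $g_k(t)=K_k\sigma_k(t/K_k)$ lies in $\Gamma$ and has values in $\mathcal C$.

Let $N\in[K_k,K_{k+1}]\subset[M_i,M_{i+1}]$. For $K\in\{K_k,K_{k+1}\}$ we have $4^{-i}\le K/N\le4^i$ and $P^N(t,q,z)=\frac KNP^K(Nt/K,q,z)$. Therefore, for $g\in\{g_k,g_{k+1}\}$, $t\le t'\le2^i$ and $|q|,|z|\le i$,
\begin{equation}\label{near}
\langle g^N(t')-g^N(t)\rangle_{q,z}\le P^N(t',q,z)-P^N(t,q,z)+2^{1-i}.
\end{equation}

Let $(\phi_k)$ be the partition of unity such that $\phi_k(K_k)=1$, each $\phi_k$ is affine in $\log t$ between consecutive points $K_l$, and $\phi_1=1$ on $[0,K_1]$. Define $\gamma\in\Gamma$ by $\gamma'=\sum_k\phi_kg_k'$ almost everywhere. Since $K_{k+1}/K_k\to\infty$, for each $R>1$ we have
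\[
\sup_{N/R\le t\le RN}\ \sum_k|\phi_k(t)-\phi_k(N)|\to0\qquad(N\to\infty).
\]
After rescaling, the interval $[0,N/R]$ contributes at most $L/R$ to each coordinate. Hence $\gamma^N-\sum_k\phi_k(N)g_k^N\to0$ locally uniformly. The sum here has values in $\mathcal C$ and satisfies \eqref{near}. So every limit path of $\gamma$ over $\Lambda$ has values in $\mathcal C$ and lies in $\Gamma(\Lambda)$; in particular $\gamma$ is admissible. Taking $N=M_i$, with $i$ in a fixed class modulo $m$, gives the prescribed limit paths.
\end{proof}

Let $\Gamma(\Lambda,J)$ be the set of $\gamma\in\Gamma(\Lambda)$ with $a_t/b_t\in J$ for all $t>0$. Put $\delta(\gamma)=\inf_{t>0}h_t/b_t$.

\begin{lemma}\label{dual}
Equation \eqref{bowen} has exactly one solution, and
\begin{align*}
\HH(J)&=\inf_{\Lambda\in\T}\max\{\delta(\gamma):\gamma\in\Gamma(\Lambda,J)\},\\
\HH_-(J)&=\max\{\delta(\gamma):\Lambda\in\T,\ \gamma\in\Gamma(\Lambda,J),\ a_1=\alpha b_1\},\\
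\HH_+(J)&=\max\{\delta(\gamma):\Lambda\in\T,\ \gamma\in\Gamma(\Lambda,J),\ a_1=\alpha'b_1\},\\
\PP(J)&=\max\{h_1/b_1:\Lambda\in\T,\ \gamma\in\Gamma(\Lambda,J)\}.
\end{align*}
The formulas for $\HH_\pm$ apply when $J$ has the corresponding endpoint.
\end{lemma}

\begin{proof}
Fix $\Lambda$ and $(q,z)$, and choose a maximizing class in \eqref{max} for each $j$. The path of these classes is admissible and has $\langle\gamma(n)\rangle_{q,z}=P_n(q,z)+o(n)$. Any of its limit paths over $\Lambda$ belongs to $\Gamma(\Lambda)$ and satisfies $\langle\tilde\gamma(t)\rangle_{q,z}=\Lambda(t,q,z)$ for all $t$. Consequently, if $\pi_i>0$, the $i$th term of \eqref{bowen} is the maximum over $\Gamma(\Lambda)$ of the increment on $[t_{i-1},t_i]$ of
\[
\pi_i(h-sb)+\lambda_i(a-\alpha b)+\kappa_i(\alpha'b-a).
\]
This maximum is continuous in $\pi_i$, so the same holds for $\pi_i=0$. Increments of paths of $\Gamma(\Lambda)$ on consecutive intervals can be concatenated within $\Gamma(\Lambda)$. Thus
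\begin{equation}\label{support}
\mathcal L(s)=\max_{\gamma\in\Gamma(\Lambda)}\Big(\int\pi\,d(h-sb)+\int\lambda\,d(a-\alpha b)+\int\kappa\,d(\alpha'b-a)\Big).
\end{equation}
As $\pi\in\D\setminus\{0\}$ and $b_t\ge t/L$, we have $\int\pi\,db\ge L^{-1}\int\pi\,dt>0$. So $\mathcal L$ is a decreasing homeomorphism of $\R$.

Recall that a family of continuous affine functions on a compact convex set is simultaneously nonnegative at some point if and only if every finite combination with nonnegative coefficients has a nonnegative maximum. (Reduce to a finite family by compactness, and separate its image from the positive orthant.) Apply this on $\Gamma(\Lambda)$ to the functions
\[
h_t-sb_t,\qquad a_t-\alpha b_t,\qquad\alpha'b_t-a_t\qquad(t>0).
\]
Their combinations are the expressions in \eqref{support} with $\pi,\lambda,\kappa\in\D$, and those with $\pi=0$ are limits of those with $\pi\ne0$. So, for every real $s$, some $\gamma\in\Gamma(\Lambda,J)$ has $\delta(\gamma)\ge s$ if and only if $s_J(\Lambda;\pi,\lambda,\kappa)\ge s$ for all $\pi\in\D\setminus\{0\}$ and $\lambda,\kappa\in\D$. This is the first formula.

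Adding $\alpha b_1-a_1$ to the family lets $\lambda$ range over $\D^*$, and adding $a_1-\alpha'b_1$ does the same for $\kappa$. For $\PP$, keep only $t=1$ among the functions $h_t-sb_t$, and normalize its coefficient. The suprema over $\Lambda$ are attained because the sets of pairs $(\Lambda,\gamma)$ concerned are compact and $\delta$ is upper semicontinuous.
\end{proof}

\section{Proof of the results}

\subsection{Proof of Theorems \ref{main} and \ref{main2}}
Say that an admissible path has \emph{type $J$} if $\al(\gamma)=\alpha$ and $\au(\gamma)=\alpha'$. Here and below, conditions and terms that refer to a missing endpoint of $J$ are omitted. Lemmas \ref{fal}, \ref{upper} and \ref{lower} give
\begin{equation}\label{vp}
\dim_HE_J=\sup_{\gamma\text{ of type }J}\Dl(\gamma),\qquad
\dim_PE_J=\sup_{\gamma\text{ of type }J}\Du(\gamma).
\end{equation}
Under (T), $J$ is a half-line, so one equality in Lemma \ref{upper} suffices. Put $s=\min\{\HH(J),\HH_-(J),\HH_+(J)\}$. We use the formulas of Lemma \ref{dual}.

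\smallskip
\textbf{Upper bounds.} Let $\gamma$ have type $J$. Every limit path $\tilde\gamma$ over $\Lambda$ lies in $\Gamma(\Lambda,J)$ and has $\delta(\tilde\gamma)\ge\Dl(\gamma)$. There is one over every $\Lambda$, so $\Dl(\gamma)\le\HH(J)$. A limit along a sequence with $a_N/b_N\to\alpha$ gives $\Dl(\gamma)\le\HH_-(J)$, and one with $a_N/b_N\to\alpha'$ gives $\Dl(\gamma)\le\HH_+(J)$. A limit with $h_N/b_N\to\Du(\gamma)$ gives $\Du(\gamma)\le\PP(J)$. Thus $\dim_HE_J\le s$ and $\dim_PE_J\le\PP(J)$. In particular $E_J=\emptyset$ if $s=-\infty$.

\smallskip
\textbf{Lower bounds.} Suppose that $s>-\infty$, and let
\[
\mathcal C=\{(a,b,h):\alpha b\le a\le\alpha'b,\ h\ge sb\}.
\]
Since $\HH(J)\ge s$, every $\Gamma(\Lambda)$ contains a path with values in $\mathcal C$. Since $\HH_\pm(J)\ge s$, there are such paths $\gamma_1$ with $a_1=\alpha b_1$ and $\gamma_2$ with $a_1=\alpha'b_1$. Lemma \ref{glue} gives an admissible $\gamma$ such that all accumulation points of $\gamma(N)/N$ lie in $\mathcal C$, and $\gamma_1(1),\gamma_2(1)$ are among them. So $\gamma$ has type $J$ and $\Dl(\gamma)\ge s$.

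For the packing dimension, use the cone $\{\alpha b\le a\le\alpha'b\}$ instead, and add to $\gamma_1,\gamma_2$ a path attaining $\PP(J)$. Lemma \ref{glue} gives a path of type $J$ with $\Du\ge\PP(J)$. This proves the theorems, and shows that both suprema in \eqref{vp} are attained. The union of the two corresponding sets from Lemma \ref{lower} is a compact subset of $E_J$ with both dimensions. \qed

\subsection{Proof of Corollary \ref{cor}}
(1) The admissible paths with $\Dl\ge s$ form a convex set, and $\al,\au$ are continuous along its segments. So their ranges on this set are intervals. These ranges are the sets in the statement, because the first supremum in \eqref{vp} is attained. By Lemma \ref{dual}, $\PP(J)$ increases with $J$.

(2) Let $J=\{\alpha\}$. A path of type $J$ has $a_n=\alpha b_n+o(n)$ and $h_n\ge h_k$, so \eqref{adm} at $(q,-\alpha q)$ gives the inequality. Conversely, the inequality makes $\Lambda(t,q,-\alpha q)$ nondecreasing in $t$ for every tangent. Then every term of $\mathcal L(0)$ is nonnegative, whatever the multipliers. So all the numbers $s_J$ are nonnegative, and $E_J\ne\emptyset$ by Theorem \ref{main2}. \qed

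\subsection{Proof of Theorem \ref{closed}}
Put $P^{(j)}(q,z)=\log\sum_l(p^{(j)}_l)^q(r^{(j)}_l)^z$. Since $N_{i+1}/N_i\to\infty$, the tangents are exactly the functions
\[
tP^{(j)}\qquad\text{and}\qquad\min\{t,T\}P^{(j)}+\max\{t-T,0\}P^{(k)},\quad(j,k)\in\mathcal E,\ T>0 .
\]
Take $L$ larger than all the numbers $-\log p^{(j)}_l$ and $-\log r^{(j)}_l$, and let
\[
V_j=\{v\in[0,L]^3:\langle v\rangle_{q,z}\le P^{(j)}(q,z)\text{ for all }q,z\}.
\]
A path belongs to $\Gamma(\Lambda)$ if and only if its difference quotients lie in $V_j$ on the time interval governed by regime $j$.

The map $\Phi(v)=(v_1/v_2,v_3/v_2)$ sends $V_j$ onto $\Omega_j$. Indeed, taking $z=-\beta_j(q)$ shows that $\Phi(V_j)\subset\Omega_j$. Conversely, for $\theta_l=(p^{(j)}_l)^q(r^{(j)}_l)^{-\beta_j(q)}$, the vector
\[
-\sum_l\theta_l\,(\log p^{(j)}_l,\ \log r^{(j)}_l,\ \log\theta_l)
\]
lies in $V_j$ by Jensen's inequality, and its image is $(\beta_j'(q),\beta_j^*(\beta_j'(q)))$. Taking limits and lowering the third coordinate gives the rest of $\Omega_j$. Note also that, as $t$ runs through $[0,\infty)$, the point $\Phi(v+tv')$ runs along the segment from $\Phi(v)$ towards $\Phi(v')$.

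Put $D=\min_j\max_J\beta_j^*$. The tangents $tP^{(j)}$ show that $\HH(J)\le D$, so we may assume $D>-\infty$. Let $M_j$ be a highest point of $\Omega_j^J$. Using in regime $j$ a constant velocity in $V_j\cap\Phi^{-1}(M_j)$ shows that $\HH(J)=D$.

Let $G$ be the part of $\bigcup_{\mathcal E}\operatorname{conv}(\Omega_j^J\cup\Omega_k)$ lying in $J\times\R$. For $\gamma\in\Gamma(\Lambda,J)$, the preceding description gives $\Phi(\gamma(1))\in G$. Hence $\PP(J)\le\max_Jg_J$, $\HH_-(J)\le g_J(\alpha)$ and $\HH_+(J)\le g_J(\alpha')$.

Conversely, any $Y\in G$ lies on a segment $[U,U']$ with $U\in\Omega_j^J$, $U'\in\Omega_k$ and $(j,k)\in\mathcal E$. We find a path in some $\Gamma(\Lambda,J)$ with $\Phi(\gamma(1))=Y$. If $Y\in\{U,U'\}$, take a linear path for $tP^{(j)}$ or $tP^{(k)}$. Otherwise use a velocity in $V_j$ over $U$ on $[0,T]$, one in $V_k$ over $U'$ on $[T,1]$, and one in $V_k$ over $M_k$ afterwards. Choose the switching time $T\in(0,1)$ so that $\Phi(\gamma(1))=Y$. Then $\Phi(\gamma(t))$ stays on $[U,Y]\cup[Y,M_k]\subset J\times\R$. This proves $\PP(J)=\max_Jg_J$.

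It remains to show that $\HH_-(J)\ge s:=\min\{D,g_J(\alpha)\}$ when $s$ is finite; the right endpoint is symmetric. Take $Y=(\alpha,g_J(\alpha))$. The path just constructed has $\delta\ge s$, unless $Y\notin\{U,U'\}$ and $U$ has height less than $s$. In that case $U'$ has height greater than $s$ and abscissa at most $\alpha$. So $[M_j,U']$ contains a point $Y'$ of abscissa $\alpha$, and this whole segment has height at least $s$. The same construction for $M_j,Y',U'$ gives $\delta\ge s$. Theorems \ref{main} and \ref{main2} now give the result. \qed

\subsection{Proof of Theorem \ref{binary}}
Put $t_n=-\log\ell_n$, so that $t_n-t_{n-1}\ge\log2$. Note that $0\le H_n-H_{n-1}\le\log2$.

\smallskip
\textbf{Lower bounds.} Suppose that $\mu_{\mathbf p'}(E)=1$. The variable $-\log\tilde\mu_{\mathbf p'}[\omega|_n]$ is a sum of $n$ independent terms with bounded variances. By the strong law of large numbers it equals $H_n(\mathbf p')+o(n)$ almost surely, and by Egorov's theorem this is uniform on a set of positive measure. Let $\nu$ be the projection of the restriction of $\tilde\mu_{\mathbf p'}$ to that set. For $\ell_n\le r<\ell_{n-1}$, a ball of radius $r$ meets at most three intervals of generation $n-1$, so its $\nu$-measure is at most $e^{-H_n(\mathbf p')+o(n)}$. Since $-\log r\le t_n$, Lemma \ref{fal} gives both lower bounds.

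\smallskip
\textbf{Upper bounds.} By Lemma \ref{fal}, it suffices to construct one measure $\eta$, and for each $x\in X$ a sequence $\mathbf p'$, such that
\begin{equation}\label{goal}
\dl(\eta,x)\le\liminf_n\frac{H_n(\mathbf p')}{t_n},\qquad\du(\eta,x)\le\limsup_n\frac{H_n(\mathbf p')}{t_n},
\end{equation}
and such that $\mu$ has the same lower and upper local dimensions at $\mu_{\mathbf p'}$-almost every point as at $x$.

\emph{Step 1: types.} Let $W_j=\{n\ge1:j^2\le t_n<(j+1)^2\}$. This set has $O(j)$ elements and may be empty. At each position $n$, designate as \emph{light} a digit of weight $\min\{p_n,1-p_n\}$, and put $c_n=|\log(p_n/(1-p_n))|$. For $v\in\{0,1\}^{W_j}$, let $\sigma(v)$ be the sum of $c_n$ over the light digits of $v$. Call $v$ \emph{mixed} if both digits occur after its first position. The \emph{type} of $v$ consists of the following data.
\begin{enumerate}
\item[(a)] The shortest mixed prefix of $v$, or all of $v$ if it is not mixed.
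\item[(b)] The digits of $v$, read in a fixed order of nonincreasing $c_n$, up to and including the $(\lfloor j^{3/4}\rfloor+1)$th light digit. If there are fewer light digits, all of $v$ is read. Let $c^*$ be the last $c_n$ read.
\item[(c)] If $c^*>0$, the integer $\lfloor\sigma'/c^*\rfloor$, where $\sigma'$ is the contribution to $\sigma(v)$ of the positions not read in (b).
\end{enumerate}
There are $O(j)$ possibilities for each of (a) and (c), and $e^{O(j^{3/4}\log j)}$ for (b). So there are $e^{o(j)}$ types.

Let $C$ be the set of words with the same type as $v$. For $n\in W_j$, let $p''_n$ be the proportion of words of $C$ with digit $0$ at $n$. By subadditivity of entropy, $\log\#C$ is at most the entropy of the product measure with parameters $(p''_n)_{n\in W_j}$.

Let $v'$ be distributed according to this product measure. It has the digits recorded in (a) and (b). If all positions are read in (b), or if $c^*=0$, then $\sigma(v')=\sigma(v)$. Otherwise $\sigma(v)\ge j^{3/4}c^*$, and $\sigma(v')$ is a constant plus $O(j)$ independent variables with values in $[0,c^*]$. Its mean is the average of $\sigma$ over $C$, which is within $c^*$ of $\sigma(v)$. Hoeffding's inequality, for a deviation $j^{2/3}c^*$, gives in all cases
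\begin{equation}\label{hoef}
\mathbb P\big(|\sigma(v')-\sigma(v)|>2j^{-1/12}\sigma(v)\big)\le2e^{-cj^{1/3}}\qquad(j\ge1),
\end{equation}
with an absolute constant $c>0$.

\emph{Step 2: the measure $\eta$.} On each nonempty window, take the average of two distributions: the uniform one, and the one that picks a type uniformly and then a word of that type uniformly. Let $\tilde\eta$ be the product over the windows, and $\eta=\Pi_*\tilde\eta$.

Fix $x=\Pi(\omega)$, and let $\mathbf p''$ be obtained from the words $\omega|_{W_j}$ as in Step 1. Then
\[
-\log\tilde\eta[\omega|_n]\le H_{n-1}(\mathbf p'')+o(t_{n-1}).
\]
To see this, let $n\in W_j$. Each nonempty $W_i$ with $i<j$ has $i^2\le t_{n-1}$ and contributes at most its entropy plus $o(i)$. Thanks to the uniform part, $W_j$ contributes at most $2\log2$ if $n=\min W_j$, and $O(j)=O(\sqrt{t_{n-1}})$ otherwise. Since $B(x,r)\supset I_{\omega|_n}$ for $\ell_n\le r<\ell_{n-1}$, we obtain \eqref{goal} for $\mathbf p''$.

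\emph{Step 3: the sequence $\mathbf p'$.} Call $j$ mixed if $\omega|_{W_j}$ is mixed. On all other windows, $\mathbf p''$ forces the digits of $\omega$. If only finitely many $j$ are mixed, then $H_n(\mathbf p'')$ is bounded, and the sequence $\mathbf p'$ forcing all the digits of $\omega$ has the required properties.

Otherwise, call a pair $j<j'$ of consecutive mixed indices \emph{long} if $j'-j>\sqrt j$. Obtain $\mathbf p'$ from $\mathbf p''$ by forcing the digits of $\omega$ on $W_j$ and $W_{j'}$ for every long pair. The indices concerned have density zero, so $H_n(\mathbf p')=H_n(\mathbf p'')+o(t_n)$, and \eqref{goal} holds.

\emph{Step 4: comparison of local dimensions.} Let $\omega'$ be typical for $\tilde\mu_{\mathbf p'}$, and put $x'=\Pi(\omega')$. It has the same mixed indices $j$ as $\omega$, and the same digits at the positions $f_j=\min W_j$. For mixed $j$, put $u_j=\omega|_{f_j}$ and $u'_j=\omega'|_{f_j}$. The numbers $a(u_j)$ and $a(u'_j)$ are obtained by adding the same nonnegative constant to $\sum_{i<j}\sigma(\omega|_{W_i})$ and $\sum_{i<j}\sigma(\omega'|_{W_i})$. By \eqref{hoef} and the Borel--Cantelli lemma, for each $\varepsilon>0$ there is $K$ such that
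\begin{equation}\label{comp}
|a(u'_j)-a(u_j)|\le\varepsilon\min\{a(u_j),a(u'_j)\}+K\qquad\text{for all mixed }j.
\end{equation}

Put $m_x(t)=-\log\mu(B(x,e^{-t}))$. For mixed $j$, both digits occur in $W_j\setminus\{f_j\}$. So $x$ is at distance greater than $e^{-(j+1)^2}$ from both endpoints of $I_{u_j}$, while $|I_{u_j}|\le e^{-j^2}$. Hence
\begin{equation}\label{anchor}
m_x(j^2)\le a(u_j)\le m_x((j+1)^2),
\end{equation}
and likewise for $x'$ and $u'_j$.

Given a large $t$, let $j<j'$ be the consecutive mixed indices with $(j+1)^2\le t<(j'+1)^2$. If this pair is not long, then $j^2=t-o(t)$, and \eqref{comp} and \eqref{anchor} give $m_{x'}(j^2)\le(1+\varepsilon)m_x(t)+K$.

If it is long, put $t^*=\min\{t,j'^2\}=t-o(t)$. The words $\omega,\omega'$ agree on $W_j\cup\dots\cup W_{j'}$. So the translation from $I_{u_j}$ to $I_{u'_j}$ sends $x$ to within $e^{-j'^2}\le e^{-t^*}$ of $x'$. On the interior of $I_{u_j}$, which contains $B(x,e^{-t^*})$, this translation multiplies $\mu$ by $e^{a(u_j)-a(u'_j)}$. Therefore
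\[
m_{x'}(t^*-\log2)\le m_x(t^*)+a(u'_j)-a(u_j)\le(1+\varepsilon)m_x(t)+K .
\]

In both cases $m_{x'}((1-\varepsilon)t)\le(1+\varepsilon)m_x(t)+K$ for all large $t$. The same holds with $x$ and $x'$ exchanged. Hence $m_x(t)/t$ and $m_{x'}(t)/t$ have the same lower limit and the same upper limit. \qed

\subsection{Proof of Theorem \ref{sharp}}
In both parts $N$ ranges over the numbers $i!$, $i\ge30$.

\smallskip
(1) Take $A_n=2$. Put $p_n=1/2$ on the blocks $4N<n\le24N$, and $p_n=1/16$ elsewhere. Let $\mu_1=\mu_{\mathbf p}$, and let $\mu_2$ be obtained by replacing $p_n$ with $1-p_n$ for even $n$. The two measures have the same $P_n$. For either of them, the local dimensions at $x$ are the lower and upper limits of $e_n/n$, where $e_n$ is the least value of $-\log_2\mu(I)$ over a dyadic interval of generation $n$ containing $x$ and its two neighbours.

Adjacent dyadic intervals have codes $u01\cdots1$ and $u10\cdots0$. In the quotient of their $\mu_2$-masses, consecutive factors cancel in pairs, apart from $O(\log n)$ factors at the ends of blocks and of the run. So neighbours can be ignored for $\mu_2$. If $\du(\mu_2,x)=2$, then $e_{24N}\le8N+20N+o(N)$, and $\dl(\mu_2,x)\le7/6$. Thus $E(\mu_2,\frac54,2)=\emptyset$.

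For $\mu_1$, put $\theta=\log_2(16/15)$ and choose $p^*\in(0,1)$ with $4p^*+\theta(1-p^*)=2$. Let $p'_n=1$ on the blocks $3N<n\le6N$, and $p'_n=p^*$ elsewhere. Let $\omega$ be typical for $\tilde\mu_{\mathbf p'}$. By the strong law, $-\log_2\mu_1(I_{\omega|_n})$ agrees up to $o(n)$ with the polygonal function having the values
\[
6N,\ 10N,\ 12N,\ 30N\qquad\text{at}\qquad n=3N,\ 4N,\ 6N,\ 24N .
\]
Outside the blocks $(3N,6N)$, the quotient of this function by $n$ lies in $[\frac54,2]$, and both bounds are attained for every $N$.

By the Borel--Cantelli lemma, a run of equal digits of $\omega$ ending at $n$ contains only $O(\log n)$ unforced digits. So neighbours matter only for $3N\le n\le6N+O(\log N)$. For $3N<n\le6N$ the right neighbour is the sibling. The left neighbour gives, up to $o(N)$, the polygonal function with values $6N$, $(6+\theta)N$, $(8+\theta)N$ at $3N,4N,6N$. Hence $e_n/n\in[\frac43-o(1),2+o(1)]$ on this range. For the next $O(\log N)$ values of $n$ we have $e_{6N}\le e_n\le12N+o(N)$, which gives the same bounds. Therefore $\mu_{\mathbf p'}(E(\mu_1,\frac54,2))=1$. The unforced positions have lower density $1/2$, so this set has positive Hausdorff dimension by Theorem \ref{binary}.

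\smallskip
(2) Each interval has two children, the one with digit $0$ on the left. For $2N<n\le3N$ use weights $(\frac12,\frac12)$ and ratios $(\frac13,\frac13)$. For $3N<n\le4N$ use weights $(\frac12,\frac12)$ and ratios $(\frac3{16},\frac3{16})$. At all other steps use weights $(\frac15,\frac45)$ and ratios $(\frac1{25},\frac{16}{25})$. Then $a(w)-\frac12b(w)$ depends only on the length of $w$. It is nonnegative, vanishes outside the blocks $(2N,4N)$, and equals $\frac N2\log\frac43$ at length $3N$. If the children are always placed at the ends of their parent, then (S) holds, and $\du(\mu,x)>\frac12$ for every $x$.

For the second measure, keep this placement except at the steps $n=N$, where the two children are given a common endpoint. A ball of radius $r$ meets boundedly many of the maximal basic intervals of length at most $r$, so $\mu(B(x,r))=O(r^{1/2})$ for all $x$.

Let $x=\Pi(\omega)$, where $\omega_N=1$ and $\omega_n=0$ for $N<n\le4N$, for every $N$. We claim that $\mu(B(x,2r))\ge cr^{1/2}$ for some $c>0$ and all small $r$. The intervals $I_{\omega|_n}$ give this unless $|I_{\omega|_{4N}}|\le r\le|I_{\omega|_{2N}}|$ for some $N$. In that case let $u=\omega|_{N-1}$, and let $y$ be the common endpoint of $I_{u0}$ and $I_{u1}$. Then $|x-y|\le r$, and $y$ is the right endpoint of $I_w$ for each $w=u01\cdots1$ of length at most $11N$. For the word of length $4N$,
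\[
|I_w|=25^{-N-1}|I_u|=\tfrac1{16}|I_{\omega|_{2N}}| .
\]
Also $|I_{\omega|_{4N}}|=16^{-N}|I_{\omega|_{2N}}|$ and $(16/25)^7<1/16$. So one of these words, of length in $[4N,11N]$, has $r/16\le|I_w|\le r$. Its mass is $|I_w|^{1/2}$, and $I_w\subset B(x,2r)$. This proves the claim, and hence $x\in E(\mu,\frac12)\subset\Eu(\mu,\frac12)$. \qed

\end{document}
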